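# Quantization of orbital varieties: hypersurfaces in all types and the threshold in $\mathfrak{sl}_n$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** For a nilpotent orbit in a complex semisimple Lie algebra $\mathfrak g$, the orbit method suggests that the functions on an orbital variety should carry a highest weight module. Joseph and Melnikov [JM] proved this for those orbital varieties of $\mathfrak{sl}_n$ which are hypersurfaces in the nilradical of a parabolic subalgebra. They left open the case of an arbitrary orbital variety of $\mathfrak{sl}_n$.

We extend the quantization of hypersurfaces to every semisimple $\mathfrak g$, and we answer the question for $\mathfrak{sl}_n$ for every $n$.

**1.2.** Fix a triangular decomposition $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$, and use the Killing form to view $S(\mathfrak n^-)$ as $\mathbb C[\mathfrak n]$. An *orbital variety* is an irreducible component of $\mathcal O\cap\mathfrak n$, where $\mathcal O$ is a nilpotent orbit. We always replace it by its closure $X$, and write $I(X)\subset S(\mathfrak n^-)$ for the ideal of $X$.

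Let $V$ be a highest weight module, simple or not, with highest weight vector $v$. Set
$$J(V)=\operatorname{gr}\operatorname{Ann}_{U(\mathfrak n^-)}v .$$
The zero set of $J(V)$ is the associated variety of $V$. As in [JM, 1.3], $V$ is a *strong quantization* of $X$ if $J(V)=I(X)$, and a *weak quantization* if $\sqrt{J(V)}=I(X)$.

**1.3.** The proof in [JM] rests on an explicit equation for the hypersurface, conjectured by Benlolo and Sanderson [BS]. Perelman [P] extended that work to the classical Lie algebras by means of domino tableaux. In the exceptional types Fittouhi and Joseph [FJ, 2.3.5] report only partial unpublished results, for $E_6$ and $F_4$.

Outside type $A$, Joseph [J2] found orbital varieties which cannot be quantized. In $\mathfrak{sl}_6$, Benlolo [Be] found two whose strong quantizations are never simple (see [BS, I]).

**1.4.** Let $\mathfrak g$ be any semisimple Lie algebra. Let $X$ be an orbital variety of codimension 1 in the nilradical defined by a set $\mathcal I$ of simple roots, and let $-\gamma$ be the weight of its equation. We prove in 3.6 that *$X$ is always strongly quantizable. The highest weights of its strong quantizations are exactly the solutions of*
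$$(\lambda,\alpha)=0\quad(\alpha\in\mathcal I),\qquad 2(\lambda+\rho,\gamma)=(\gamma,\gamma),$$
*and each solution gives exactly one module.* The proof needs neither the equation nor a classification.

The modules are cokernels of embeddings of scalar generalized Verma modules. For maximal parabolics such embeddings were classified by Matumoto [Ma]. Our argument is in the spirit of the obstruction theory for smooth Lagrangians in [BGKP], and of the reduction to codimension 2 leaves in [Lo].

**1.5.** This result is sharp in two respects. One hypersurface in $F_4$ has a unique strong quantization, which is not simple and whose highest weight is not integral (3.7). One orbital variety of codimension 2 in a nilradical of $\mathfrak{sp}_6$ has no strong quantization (3.8).

**1.6.** The equations of 1.4 also constrain an arbitrary orbital variety, through its projections to Levi factors. In $\mathfrak{sl}_7$ they can be inconsistent (4.2). This leads to the answer to the question in 1.1: *every orbital variety of $\mathfrak{sl}_n$ is strongly quantizable if and only if $n\le6$* (5.7).

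The cases $n\le 6$ overlap with [Be], and we claim no priority for them. They are proved here to make the threshold self-contained.

**1.7.** Weak quantizability in type $A$ is asserted in [JM, 1.1] on the strength of [M]. Williamson [W] has since disproved the irreducibility theorem of [M]. His example does not by itself exclude weak quantizations with non-integral highest weight. We exclude these, and deduce that *weak quantization fails in $\mathfrak{sl}_n$ for every $n\ge12$* (4.4). Moreover *the proportion of weakly quantizable orbital varieties tends to $0$ as $n\to\infty$* (4.5).

We do not determine the least $n$ for which weak quantization fails. Nor do we determine the least codimension in a nilradical at which strong quantization fails within type $A$. It lies between 2 and 6.

## 2. Preliminaries and a necessary condition

**2.1.** Let $\mathbf G$ be the simply connected group of $\mathfrak g$, let $\mathbf B$ be the Borel subgroup with Lie algebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$, and let $W$ be the Weyl group. Write $L(\lambda)$ for the simple module of highest weight $\lambda$.

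Every component of $\mathcal O\cap\mathfrak n$ has dimension $\frac12\dim\mathcal O$ [S]. Hence a closed irreducible $X\subset\mathfrak n$ with $\dim\mathbf GX\le2\dim X$ is an orbital variety. The orbital varieties are exactly the sets
$$X_w=\overline{\mathbf B(\mathfrak n\cap w\mathfrak n)},\qquad w\in W .$$
The associated variety of a simple highest weight module is a union of orbital varieties, and it is equidimensional by a theorem of Gabber (see [J1], [BB]).

Suppose that $\lambda-\eta$ is a maximal weight of a subquotient of a module of highest weight $\lambda$. The action of the Casimir element then gives
$$2(\lambda+\rho,\eta)=(\eta,\eta).\tag{$*$}$$

**2.2.** A set $\mathcal I$ of simple roots defines a parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak m$, with group $\mathbf P\supset\mathbf B$ and opposed nilradical $\mathfrak m^-$. Set
$$N=\dim\mathfrak m,\qquad A=S(\mathfrak m^-)=\mathbb C[\mathfrak m]=\bigoplus_j A_j,\qquad \Lambda=\{\lambda\in\mathfrak h^*\mid(\lambda,\mathcal I)=0\}.$$
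By Richardson's theorem [R], $\mathbf G\mathfrak m$ has dimension $2N$, and its dense orbit meets $\mathfrak m$ in a single dense $\mathbf P$ orbit.

For $\lambda\in\Lambda$ set $M_{\mathcal I}(\lambda)=U(\mathfrak g)\otimes_{U(\mathfrak p)}\mathbb C_\lambda=U(\mathfrak m^-)v_\lambda$. Its degree filtration is $\mathfrak p$ stable, with associated graded $\mathfrak p$ module $A\otimes\mathbb C_\lambda$.

**Lemma.** *Let $X\subset\mathfrak m$ be an orbital variety. A module $V$ of highest weight $\lambda$ strongly quantizes $X$ if and only if $\lambda\in\Lambda$ and $V=M_{\mathcal I}(\lambda)/K$, where $\operatorname{gr}K$ is the ideal of $X$ in $A$.*

**Proof.** If $V$ strongly quantizes $X$, then $\lambda-\alpha$ is not a weight of $V$ for $\alpha\in\mathcal I$. Hence $\lambda\in\Lambda$ and $V$ is a quotient $M_{\mathcal I}(\lambda)/K$. On any such quotient $U(\mathfrak n^-)$ and $U(\mathfrak m^-)$ define the same filtration, so $S(\mathfrak n^-)/J(V)=A/\operatorname{gr}K$. ∎

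**2.3.** Let $X$ be an orbital variety of codimension 1 in $\mathfrak m$, and let $\mathcal O$ be its orbit, so that $\dim\mathcal O=2N-2$. Since $X\cap\mathcal O$ is a component of $\mathfrak m\cap\mathcal O$, it is stable under $\mathbf P$ and under dilations. Thus the ideal of $X$ in $A$ is generated by an irreducible homogeneous $\mathbf P$ semi-invariant $f$. Let $d\geq1$ be its degree and $-\gamma$ its weight. Then $\gamma\in\Lambda$ is a sum of $d$ positive roots.

Conversely, the zero set of an irreducible semi-invariant misses the dense $\mathbf P$ orbit. It therefore meets only $\mathbf G$ orbits of dimension at most $2N-2$, and is an orbital variety by 2.1.

Define an affine hyperplane of $\Lambda$ by
$$\Lambda_X=\{\lambda\in\Lambda\mid2(\lambda+\rho,\gamma)=(\gamma,\gamma)\}.$$

**Lemma.** *The highest weight of a strong quantization of $X$ lies in $\Lambda_X$.*

**Proof.** In 2.2 one has $\operatorname{gr}K=Af$, so $\lambda-\gamma$ is a maximal weight of $K$. Apply 2.1$(*)$. ∎

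**2.4.** Let $\pi:\mathfrak n\to\mathfrak n\cap\mathfrak l$ be the projection with kernel $\mathfrak m$. The closure of $\pi(X_w)$ is that of $(\mathbf B\cap\mathbf L)(\mathfrak l\cap\mathfrak n\cap w\mathfrak n)$, where $\mathbf L$ is the Levi subgroup. It is an orbital variety of $\mathfrak l$ (cf. [JM, 2.14]), which we call the *restriction* of $X_w$.

**Lemma.**

(i) *If $V$ strongly (resp. weakly) quantizes $X$, then $U(\mathfrak l)v$ strongly (resp. weakly) quantizes the restriction of $X$.*

(ii) *If $V'$ strongly quantizes an orbital variety $X'$ of $\mathfrak l$, then $U(\mathfrak g)\otimes_{U(\mathfrak p)}V'$ strongly quantizes $X'+\mathfrak m$.*

**Proof.** The algebra $U(\mathfrak n^-\cap\mathfrak l)$ is the sum of the weight spaces of $U(\mathfrak n^-)$ with weights in $\mathbb Z\mathcal I$. The same holds for symmetric algebras. So $J(U(\mathfrak l)v)=J(V)\cap S(\mathfrak n^-\cap\mathfrak l)$, while the ideal of $\pi(X)$ is $I(X)\cap S(\mathfrak n^-\cap\mathfrak l)$. This gives (i).

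Part (ii) follows from the filtered decomposition $U(\mathfrak n^-)=U(\mathfrak m^-)\otimes U(\mathfrak n^-\cap\mathfrak l)$. ∎

## 3. Strong quantization of hypersurface orbital varieties

**3.1.** Keep the notation of 2.3. We have to lift $f$ to a highest weight vector of $M_{\mathcal I}(\lambda)$. A priori there is an obstruction in each degree below $d$. We first show that only one scalar obstruction survives, and then compute how it depends on $\lambda$.

For a $\mathfrak p$ module $E$ which is a sum of finite-dimensional simple $\mathfrak l$ modules, set $H^i(E)=H^i(\mathfrak m,E)^{\mathfrak l}$. Thus $H^0(E)=E^{\mathfrak p}$. For a rational $\mathbf P$ module $E$, the space $H^i(E)$ is the $\mathbf G$ invariant part of the $i$-th cohomology of the associated bundle on $\mathbf G/\mathbf P$ [Bo].

Set
$$Y=\mathbf G\times_{\mathbf P}\mathfrak m=T^*(\mathbf G/\mathbf P),\qquad D=\mathbf G\times_{\mathbf P}X,$$
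and let $\mu:Y\to\mathfrak g$ be the moment map. It is proper and generically finite onto its image. The divisor $D$ is reduced and irreducible, and $\mu(D)=\overline{\mathcal O}$. Since $Y\to\mathbf G/\mathbf P$ is affine,
$$H^1(Y,\mathscr O_Y(D))^{\mathbf G}=H^1(f^{-1}A)=\bigoplus_jH^1(A_j\otimes\mathbb C_\gamma).\tag{$*$}$$
The $j$-th summand has degree $j-d$ under dilations.

**3.2.** Set $D'=D\cap\mu^{-1}(\mathcal O)$ and let $q:D'\to\mathcal O$ be the restriction of $\mu$.

**Lemma.** *The natural map*
$$H^1(Y,\mathscr O_Y(D))\longrightarrow H^0\big(\mathcal O,\,R^1q_*(\mathscr O_Y(D)|_{D'})\big)$$
*is injective.*

**Proof.** The canonical bundle of $Y$ is trivial, so Grauert–Riemenschneider vanishing gives $R^i\mu_*\mathscr O_Y=0$ for $i>0$. The ring $R=\Gamma(Y,\mathscr O_Y)$ is a normal domain, finite over $\mathbb C[\mathfrak g]$, and $Y\to\operatorname{Spec}R$ is proper and birational. Hence $R$ has rational singularities, and so is Cohen–Macaulay of dimension $2N$. The image of $D$ in $\operatorname{Spec}R$ has codimension 2. By normality $\Gamma(Y,\mathscr O_Y(D))=R$.

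Set $Z=\overline{\mathcal O}\setminus\mathcal O$ and $U=\mathfrak g\setminus Z$. An orbit $\mathcal O'\subset Z$ has dimension at most $2N-4$, so $\dim(\mathfrak m\cap\mathcal O')\le N-2$ by 2.1. Thus $\mu^{-1}(Z)$ has codimension at least 2 in the smooth variety $Y$, and
$$H^1(Y,\mathscr O_Y(D))\hookrightarrow H^1(\mu^{-1}(U),\mathscr O_Y(D)).$$

The preimage of $Z$ in $\operatorname{Spec}R$ has codimension at least 4. As $R$ is Cohen–Macaulay,
$$H^1(U,\mu_*\mathscr O_Y(D))=H^2_Z(R)=0 .$$
The Leray spectral sequence now gives
$$H^1(\mu^{-1}(U),\mathscr O_Y(D))\hookrightarrow H^0(U,R^1\mu_*\mathscr O_Y(D)).$$

Finally $R^1\mu_*\mathscr O_Y(D)\cong R^1\mu_*(\mathscr O_Y(D)|_D)$ by the vanishing above, and $D\cap\mu^{-1}(U)=D'$. ∎

**3.3. Proposition.** *The space $H^1(A_j\otimes\mathbb C_\gamma)$ is zero for $j\ne d-1$, and has dimension at most 1 for $j=d-1$.*

**Proof.** Fix $x\in\mathcal O$ and set $C=q^{-1}(x)$. Then $D'=\mathbf G\times_{\mathbf G_x}C$. So $q$ is flat and $C$ is a reduced projective Gorenstein curve. Adjunction gives
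$$\mathscr O_Y(D)|_{D'}\cong\omega_{D'/\mathcal O}\otimes q^*\omega_{\mathcal O}\otimes\omega_Y^{-1},$$
equivariantly for $\mathbf G$ and for dilations.

The symplectic forms of $\mathcal O$ and $Y$ are $\mathbf G$ invariant and have degree 1 under dilations. Their top powers therefore trivialize $q^*\omega_{\mathcal O}\otimes\omega_Y^{-1}$ by an invariant section of degree $(N-1)-N=-1$.

By relative duality $R^1q_*\omega_{D'/\mathcal O}\cong(q_*\mathscr O_{D'})^\vee$. The $\mathbf G$ invariant sections of this bundle form the space $(H^0(C,\mathscr O_C)^*)^{\mathbf G_x}$. Since $D'$ is irreducible, $\mathbf G_x$ permutes the connected components of $C$ transitively, so this space is a line. It is spanned by the trace of the finite algebra $q_*\mathscr O_{D'}$, which is fixed by dilations.

Thus the $\mathbf G$ invariants in the target of 3.2 form a line of degree $-1$. Now use 3.1$(*)$. ∎

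**3.4.** Let $E$ be a $\mathfrak p$ module as in 3.1, with a filtration $0=E_{-1}\subset E_0\subset\cdots$ by submodules such that $\operatorname{gr}E=A\otimes\mathbb C_\gamma$. Then $f$ is an invariant of $E_d/E_{d-1}$. Let
$$o(E)\in H^1(A_{d-1}\otimes\mathbb C_\gamma)$$
be its image under the connecting map of the extension $E_d/E_{d-2}$.

**Lemma.** *$E$ contains a $\mathfrak p$ invariant with symbol $f$ if and only if $o(E)=0$.*

**Proof.** Such an invariant exists exactly when the image of $f$ in $H^1(E_{d-1})$ vanishes. By 3.3 and induction on the filtration, $H^1(E_{d-2})=0$. Hence $H^1(E_{d-1})$ injects into $H^1(E_{d-1}/E_{d-2})$. ∎

**3.5.** For $\lambda\in\Lambda$ set $o(\lambda)=o(M_{\mathcal I}(\lambda)\otimes\mathbb C_{\gamma-\lambda})$.

**Lemma.** *One has $o(\lambda)=o(0)+\ell(\lambda)$, where $\ell$ is linear and non-zero.*

**Proof.** Extend $\lambda$ to $\mathfrak g$ by zero on the root spaces. For $x\in\mathfrak m$, let $\partial_{x,\lambda}$ be the derivation of $A$ sending $y\in\mathfrak m^-$ to $\lambda([x,y])$.

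Let $u\in U(\mathfrak m^-)$ be the symmetrization of $f$. After the twist by $\gamma-\lambda$, the vector $uv_\lambda$ is $\mathfrak l$ invariant. So $o(\lambda)$ is the class of the cocycle $x\mapsto xuv_\lambda$, taken modulo degree $\le d-2$.

Identify each $M_{\mathcal I}(\lambda)$ with $U(\mathfrak m^-)$. For $y_1,\dots,y_d\in\mathfrak m^-$ one has
$$xy_1\cdots y_dv_\lambda=\sum_iy_1\cdots[x,y_i]\cdots y_dv_\lambda .$$
Decompose $[x,y_i]$ along $\mathfrak m^-\oplus\mathfrak p$ and move the second component to the right. Modulo degree $\le d-2$, the only terms which depend on $\lambda$ are $\lambda([x,y_i])\,y_1\cdots\widehat{y_i}\cdots y_d$. Hence $\ell(\lambda):=o(\lambda)-o(0)$ is the class of $x\mapsto\partial_{x,\lambda}f$, which is linear in $\lambda$.

Now choose $\nu\in\Lambda$ orthogonal to no root of $\mathfrak m$, and view it in $\mathfrak h$. Consider the filtered $\mathfrak p$ module
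$$\mathbb C[\nu+\mathfrak m]=S(\mathfrak g)\big/\big(z-\nu(z):z\in\mathfrak p\big).$$
As an $\mathfrak l$ module it is $A$. An element $x\in\mathfrak m$ acts by its usual action on $A$ plus $\partial_{x,\nu}$. Therefore $o(\mathbb C[\nu+\mathfrak m]\otimes\mathbb C_\gamma)=\ell(\nu)$.

If $\ell(\nu)$ were zero, 3.4 would give an $\mathfrak m$ invariant function of degree $d\geq1$ on $\nu+\mathfrak m$. This is impossible, because $\nu+\mathfrak m$ is a single orbit of $\exp\mathfrak m$. ∎

**3.6. Theorem.** *Let $\mathfrak g$ be semisimple and let $X$ be an orbital variety of codimension 1 in $\mathfrak m$. Then $X$ has a strong quantization of highest weight $\lambda$ if and only if $\lambda\in\Lambda_X$. For each such $\lambda$ the quantization is unique, and is the cokernel of an embedding $M_{\mathcal I}(\lambda-\gamma)\hookrightarrow M_{\mathcal I}(\lambda)$. In particular every hypersurface orbital variety is strongly quantizable.*

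**Proof.** By 3.3 and 3.5 the zeros of $o$ form an affine hyperplane of $\Lambda$. Let $\lambda$ be such a zero. By 3.4 there is a vector $v'\in M_{\mathcal I}(\lambda)$ with symbol $f$, on which $\mathfrak p$ acts through $\lambda-\gamma$. Then
$$K=U(\mathfrak g)v'=U(\mathfrak m^-)v'$$
is isomorphic to $M_{\mathcal I}(\lambda-\gamma)$, and $\operatorname{gr}K=Af$ because $A$ is a domain. By 2.2, $M_{\mathcal I}(\lambda)/K$ strongly quantizes $X$.

By 2.3 the hyperplane of zeros of $o$ is therefore contained in $\Lambda_X$. So the two hyperplanes coincide, and by 2.3 no other highest weight occurs.

For uniqueness, any submodule $K'$ with $\operatorname{gr}K'=Af$ is generated by a highest weight vector $v''$ of weight $\lambda-\gamma$ and symbol $f$. If $v''\ne v'$, the symbol of $v''-v'$ is a $\mathbf P$ semi-invariant of weight $-\gamma$ and degree less than $d$. Its quotient by $f$ is a non-constant $\mathbf P$ invariant rational function on $\mathfrak m$. This contradicts the existence of a dense orbit. ∎

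**3.7.** In type $A$ the quantization can be chosen simple, with integral highest weight [JM, 4.3]. Neither property can be required in general.

Realize the roots of $F_4$ as $\pm e_i\pm e_j$, $\pm2e_i$ and $\pm e_1\pm e_2\pm e_3\pm e_4$, with simple roots
$$\alpha_1=2e_4,\quad\alpha_2=-e_1+e_2+e_3-e_4,\quad\alpha_3=e_1-e_2,\quad\alpha_4=e_2-e_3 .$$
Take $\mathcal I=\{\alpha_1,\alpha_3,\alpha_4\}$. Then $\mathfrak m/[\mathfrak m,\mathfrak m]$ is the space of pairs $(a,b)$ of ternary quadratic forms. The discriminant of the binary cubic $\det(sa+tb)$ is an irreducible semi-invariant of degree 12 [SK]. Let $X\subset\mathfrak m$ be its zero set.

**Proposition.** *$X$ has exactly one strong quantization. It is not simple, and its highest weight is not integral.*

**Proof.** Call the coefficient of $\alpha_2$ in a weight its level. It is the sum of the first three coordinates. As $\gamma\in\Lambda$ has level 12, one has $\gamma=(4,4,4,0)$. Hence $\Lambda_X$ is the single point given by $\lambda+\rho=(3,2,1,1)$. Its integral roots are only $\pm e_i\pm e_j$ and $\pm2e_i$.

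Jantzen's sum formula ([Ja, Satz 2], cf. [JM, 4.3]) provides a filtration $M^1\supset M^2\supset\cdots$ of the maximal submodule $M^1$ of $M_{\mathcal I}(\lambda)$ with
$$\sum_{i>0}\operatorname{ch}M^i=\sum_\beta\theta\big(s_\beta(\lambda+\rho)\big).$$
Here $\beta$ runs over the roots of $\mathfrak m$ for which $n_\beta=(\lambda+\rho,\beta^\vee)$ is a positive integer. The term $\theta(\eta)$ is the alternating sum, over $w$ in the Weyl group of $\mathfrak l$, of the characters of the Verma modules of highest weight $w\eta-\rho$.

The $\beta$ for which $n_\beta\beta$ has level at most 3 are the following.

| $\beta$ | $e_1-e_4$ | $e_2-e_4$ | $2e_3$ | $e_3+e_4$ | $e_2+e_4$ |
|---|---|---|---|---|---|
| $s_\beta(\lambda+\rho)$ | $(1,2,1,3)$ | $(3,1,1,2)$ | $(3,2,-1,1)$ | $(3,2,-1,-1)$ | $(3,-1,1,-2)$ |

The first two terms vanish and the next two cancel. The last equals $\theta(3,1,-1,2)\neq0$. So $M^1$ has a weight 3 levels below $\lambda$, whereas $M_{\mathcal I}(\lambda-\gamma)$ begins 12 levels below $\lambda$. ∎

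**3.8.** Failures of quantization outside type $A$ are known [J2]; compare also Tanisaki's examples in type $C_3$ [T]. The next example is included for its codimension.

Take $\mathfrak g=\mathfrak{sp}_6$ and $\mathcal I=\{\varepsilon_1-\varepsilon_2,\,2\varepsilon_3\}$. Then $\mathfrak m$ consists of pairs $(y,z)$ of $2\times2$ matrices with $z$ symmetric. The $i$-th row of $y$ corresponds to the roots $\varepsilon_i\pm\varepsilon_3$, and $z_{ij}$ to $\varepsilon_i+\varepsilon_j$. The factor $GL_2$ of $\mathbf L$ acts by $(y,z)\mapsto(gy,gzg^t)$. Set
$$X=GL_2\cdot\{y_{21}=y_{22}=z_{22}=0\}.$$

**Proposition.** *$X$ is an orbital variety of codimension 2 in $\mathfrak m$, and it has no strong quantization.*

**Proof.** The set $X$ is closed and irreducible of dimension 5, while $N=7$. The displayed subspace lies in the 5-dimensional nilradical with roots $\varepsilon_1\pm\varepsilon_j$ and $2\varepsilon_1$. So $\dim\mathbf GX\le10$, and $X$ is an orbital variety by 2.1.

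Write $y=ab$, with $a$ a column and $b$ a row. Give $a,b,z$ the degrees $-1,1,0$. Then $A/(\det y)$ is the degree zero part of $\mathbb C[a,b,z]$. The variety $X$ is the image of the irreducible hypersurface
$$h:=a_1^2z_{22}-2a_1a_2z_{12}+a_2^2z_{11}=0 .$$
Hence its ideal modulo $\det y$ is generated by the elements $hb_jb_k$. The highest of their weights is $-\eta$, where $\eta=2\varepsilon_1+2\varepsilon_2-2\varepsilon_3$.

Suppose that $M_{\mathcal I}(\lambda)/K$ strongly quantizes $X$, and write $\lambda+\rho=(t+1,t,1)$. The highest weight of $K$ is $\lambda-\varepsilon_1-\varepsilon_2$, with symbol $\det y$. By 2.1$(*)$, $t=0$.

The corresponding vector generates a submodule $K'$ with $\operatorname{gr}K'=A\det y$. So $\lambda-\eta$ is a maximal weight of $K/K'$. But $(\lambda+\rho,\eta)=0$, which contradicts 2.1$(*)$. ∎

## 4. Orbital varieties in $\mathfrak{sl}_n$ without quantization

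**4.1.** From now on $\mathfrak g=\mathfrak{sl}_n$, and $\mathfrak n$ consists of the strictly upper triangular matrices. For $i<j$ the matrix entry $x_{ij}$ is a function on $\mathfrak n$ of weight $\varepsilon_j-\varepsilon_i$. Let $\mathfrak m(c_1,\dots,c_k)$ be the nilradical with diagonal blocks of sizes $c_1,\dots,c_k$. For $x$ in this nilradical, $\xi_1,\dots,\xi_{k-1}$ denote the blocks of $x$ just above the diagonal.

Write $w\in W$ as the word $[w(1),\dots,w(n)]$. Then $\mathfrak n\cap w\mathfrak n$ is spanned by the matrix units $e_{ij}$ with $i<j$ and $i$ preceding $j$. The variety $X_w$ determines and is determined by the insertion tableau of $w$, whose shape is the Jordan type of the orbit [St]. So the orbital varieties are in bijection with the standard tableaux, and also with the involutions $w$. Let $t_n$ be their number.

The restriction of $X_w$ to the diagonal block $[i,j]$ is given by the subword of $w$ on the letters $i,\dots,j$.

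**4.2. Theorem.** *For $w=[7,5,4,2,1,6,3]$ the orbital variety $X_w$ of $\mathfrak{sl}_7$ has no strong quantization. Consequently $\mathfrak{sl}_n$ contains such an orbital variety for every $n\ge7$.*

**Proof.** The space $\mathfrak n\cap w\mathfrak n$ is spanned by $e_{13},e_{23},e_{16},e_{26},e_{46},e_{56}$. Three restrictions of $X_w$ are hypersurfaces.

| block | subword | nilradical | equation | $\gamma$ |
|---|---|---|---|---|
| $[1,4]$ | $[4,2,1,3]$ | $\mathfrak m(2,2)$ | $x_{13}x_{24}-x_{14}x_{23}$ | $\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4$ |
| $[4,7]$ | $[7,5,4,6]$ | $\mathfrak m(2,2)$ | $x_{46}x_{57}-x_{47}x_{56}$ | $\varepsilon_4+\varepsilon_5-\varepsilon_6-\varepsilon_7$ |
| $[2,6]$ | $[5,4,2,6,3]$ | $\mathfrak m(1,3,1)$ | $x_{23}x_{36}+x_{24}x_{46}+x_{25}x_{56}$ | $\varepsilon_2-\varepsilon_6$ |

Indeed each equation is an irreducible semi-invariant vanishing on $\mathfrak n\cap w\mathfrak n$. The Jordan types are $(2,1,1)$, $(2,1,1)$ and $(2,2,1)$, so the restrictions have the required dimensions $3,3,6$.

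Suppose that $X_w$ has a strong quantization of highest weight $\lambda$, and write $\lambda+\rho=(a_1,\dots,a_7)$. Apply 2.4(i) and 2.3 to the three blocks. The conditions $(\lambda,\mathcal I)=0$ give
$$a_1-a_2=a_3-a_4=a_4-a_5=a_6-a_7=1 .$$
The three weights $\gamma$ give
$$a_1+a_2-a_3-a_4=2,\qquad a_4+a_5-a_6-a_7=2,\qquad a_2-a_6=1 .$$
The first two of these force $a_2=a_3$ and $a_5=a_6$. Hence $a_2-a_6=a_3-a_5=2$, contradicting the third.

For $n>7$, append $8,\dots,n$ to $w$ and use 2.4(i). ∎

**Remark.** This $X_w$ consists of matrices of square zero and has codimension 6 in $\mathfrak m(2,3,2)$. The argument uses only formal characters. It therefore also excludes a highest weight module whose character is that of $\mathbb C[X_w]$ up to a shift, which is the definition of strong quantization used in [BS].

**4.3.** We turn to weak quantization. In type $A$, non-integral weights bring nothing new.

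**Lemma.** *A weakly quantizable orbital variety $X$ of $\mathfrak{sl}_n$ is the associated variety of $L(w\rho-\rho)$ for some $w\in W$.*

**Proof.** Passing to a composition factor of maximal dimension, we may assume that $X$ is the associated variety of some $L(\lambda)$. Grouping the coordinates of $\lambda$ modulo $\mathbb Z$, write $\lambda=\lambda_0+\zeta$ with $\lambda_0$ integral and $\zeta$ orthogonal to the integral roots of $\lambda$. Set $\lambda_t=\lambda_0+t\zeta$.

For $t$ outside a countable set, $\lambda_t$ has the same integral roots as $\lambda$ and the same pairings with them. These data determine the multiplicities in Verma modules [So, Theorem 11]. So for these $t$,
$$e^{-\lambda_t}\operatorname{ch}L(\lambda_t)=e^{-\lambda}\operatorname{ch}L(\lambda).$$

Form the Verma module of highest weight $\lambda_t$ over $\mathbb C[t]$, and factor out the radical of its contravariant form. The weight spaces of the quotient are finitely generated and torsion-free, hence free. Their ranks are the dimensions of the weight spaces of $L(\lambda)$. Specializing at $t=0$ gives a module $V_0$ of highest weight $\lambda_0$ with
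$$e^{-\lambda_0}\operatorname{ch}V_0=e^{-\lambda}\operatorname{ch}L(\lambda).$$

By [J1], this normalized character determines the dimension of the associated variety. It also determines the sum, with multiplicities, of the characteristic polynomials of the components of top dimension. The characteristic polynomials of distinct orbital varieties are linearly independent [J1], [Ho]. Hence $X$ is the only component of top dimension for $V_0$. By equidimensionality, some composition factor of $V_0$ has associated variety exactly $X$.

This factor has integral highest weight, so it is a translate of some $L(w\rho-\rho)$. Each of these two modules is a subquotient of the other tensored with a finite-dimensional module. They therefore have the same associated variety. ∎

**4.4. Theorem.** *For every $n\ge12$ some orbital variety of $\mathfrak{sl}_n$ has no weak quantization.*

**Proof.** The associated variety of $L(w\rho-\rho)$ is constant on Kazhdan–Lusztig right cells [J1], [BB], and there are $t_n$ such cells. For $n=12$ one of these associated varieties is reducible [W]. So at most $t_{12}-1$ of the $t_{12}$ orbital varieties occur among them. Apply 4.3, and then 2.4(i) for $n>12$. ∎

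**4.5. Corollary.** *The proportion of weakly quantizable orbital varieties of $\mathfrak{sl}_n$ tends to $0$ as $n\to\infty$. The same holds a fortiori for strongly quantizable ones.*

**Proof.** We use the asymptotic uniformity of patterns in a random involution, as in [MMW]. Fix $u\in S_{12}$ with $X_u$ not weakly quantizable, and fix $k\geq1$. Choose an involution $w\in S_n$ uniformly at random.

The probability that $w(i)=i$ is $t_{n-1}/t_n$, which is at most $n^{-1/2}$ [CHM]. For $j\ne i$ the probability that $w(i)=j$ is at most $1/(n-1)$. So with probability tending to 1, $w$ maps $[1,12k]$ into its complement.

On this event, conjugation by $S_{12k}$ rearranges the letters $1,\dots,12k$ arbitrarily within the word $w$. Conditionally on it, the subwords on the $k$ blocks $[12i+1,12i+12]$ are therefore independent and uniform. If $X_w$ is weakly quantizable, then by 2.4(i) none of them has pattern $u$.

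The upper limit of the proportion is thus at most $(1-1/12!)^k$, for every $k$. ∎

## 5. Strong quantization in $\mathfrak{sl}_n$ for $n\le6$

**5.1.** We use two consequences of the methods of Borho and Brylinski [BB]. Let $Z$ be a smooth locally closed $\mathbf B$ stable subvariety of $\mathbf G/\mathbf P$, of codimension $c$ and with normal bundle $\mathscr N$. Let $\mathscr L$ be a line bundle on $\mathbf G/\mathbf P$.

The differential operators on $\mathscr L$, and hence $\mathfrak g$, act on the local cohomology sheaf $\mathscr H^c_Z(\mathscr L)$. The filtration of this sheaf by order is $\mathfrak b$ stable, and
$$\operatorname{gr}\mathscr H^c_Z(\mathscr L)=\mathscr L\otimes\det\mathscr N\otimes S(\mathscr N).$$
On the right $S(\mathfrak g)$ acts through the moment map of the conormal bundle $T_Z^*$.

**5.2.** Let $Z_w=\overline{\mathbf Bw\mathbf B}/\mathbf B$. It is smooth exactly when $w$ avoids the patterns $3412$ and $4231$ [LS].

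**Lemma.** *If $Z_w$ is smooth and $X_w$ is normal, then $X_w$ is strongly quantizable.*

**Proof.** The moment map sends $T^*_{Z_w}$ properly onto $X_w$. Its general fibre is an irreducible component of a Springer fibre [St], and so is connected. By normality $\mathbb C[T^*_{Z_w}]=\mathbb C[X_w]$.

Every line bundle on $Z_w$ extends to $\mathbf G/\mathbf B$ [Br, §2.2]. Choose $\mathscr L$ so that $\mathscr L\otimes\det\mathscr N$ is trivial on $Z_w$, and let $V$ be the module of global sections of $\mathscr H^c_{Z_w}(\mathscr L)$.

The lowest term of its filtration is a $\mathfrak b$ stable line $\mathbb Cv$. Moreover $\operatorname{gr}V$ is an $S(\mathfrak g)$ submodule of $\mathbb C[X_w]$ containing $1$, so it equals $\mathbb C[X_w]$. Hence $V=U(\mathfrak n^-)v$, its filtration is the degree filtration, and $J(V)=I(X_w)$. ∎

**5.3.** A *string* is a sequence of integers of the form $(a,a-1,\dots,a-c+1)$.

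**Lemma.** *Suppose that $\lambda+\rho$ is a shuffle of strings of lengths $c_1,\dots,c_k$. Then $J(L(\lambda))$ contains the entries of $x^k$ and the minors of $x$ of size $n+1-\max c_i$.*

**Proof.** Take $\mathfrak m=\mathfrak m(c_1,\dots,c_k)$, and write $\rho=\rho_{\mathfrak l}+\rho_{\mathfrak m}$ accordingly. The hypothesis says that
$$\lambda+\rho=w(\chi+\rho_{\mathfrak l}-\rho_{\mathfrak m}),$$
where $\chi$ is a character of $\mathbf P$ and $w$ keeps the positive roots of $\mathfrak l$ positive.

Apply 5.1 to the cell $Z=\mathbf Bw\mathbf P/\mathbf P$ and to $\mathscr L=\mathbf G\times_{\mathbf P}\mathbb C_\chi$. The bundle $\mathscr L\otimes\det\mathscr N$ on $Z$ has a non-zero $\mathfrak n$ invariant section. Its weight is $w\chi-\sum w\beta$, summed over the roots $\beta$ of $\mathfrak m$ with $w\beta>0$, and this equals $\lambda$. So $L(\lambda)$ is annihilated by the kernel of the map from $U(\mathfrak g)$ to the differential operators on $\mathscr L$.

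In type $A$ the map $T^*(\mathbf G/\mathbf P)\to\mathbf G\mathfrak m$ is birational with normal image [KP]. Thus $S(\mathfrak g)\to\mathbb C[T^*(\mathbf G/\mathbf P)]$ is surjective. It follows that the associated graded ideal of the above kernel is the whole ideal of $\mathbf G\mathfrak m$. This contains the stated polynomials, and their restrictions to $\mathfrak n$ lie in $J(L(\lambda))$. ∎

**5.4.** Call an orbital variety *decomposable* if it has the form $X'+\mathfrak m$ of 2.4(ii) with $\mathfrak m\ne0$. Equivalently, it is stable under translation by $\mathfrak m(i,n-i)$ for some $0<i<n$. By 2.4(ii) it suffices to quantize the indecomposable ones.

Cutting at all such $i$ expresses each orbital variety uniquely through an ordered sequence of indecomposable ones. Their numbers $g_n$ therefore satisfy $t_n=\sum_{i=1}^ng_it_{n-i}$, with $t_0=1$. From $t_1,\dots,t_6=1,2,4,10,26,76$ we get
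$$g_1,\dots,g_6=1,1,1,3,7,23 .$$

We exhibit this many strongly quantizable varieties. Their indecomposability is visible from their equations. They are distinguished from one another by the smallest nilradical containing them and by their Jordan type. A dagger marks a variety whose image under the diagram automorphism is a second variety, which is then strongly quantizable too.

**5.5.** All but three are covered by 3.6 and 5.2.

(a) The variety $\{0\}$ is quantized by the trivial module.

(b) Each of
$$\mathfrak m(2,2),\ \mathfrak m(1,2,1);\quad\mathfrak m(1,3,1),\ \mathfrak m(2,1,2);\quad\mathfrak m(3,3),\ \mathfrak m(1,4,1),\ \mathfrak m(1,2,2,1),\ \mathfrak m(2,1,1,2)$$
contains the hypersurface attached to its first and last blocks [JM, 2.19]. The weight of its equation involves every simple root, so it is indecomposable. Theorem 3.6 applies.

(c) Set
$$C(p,q,r;s)=\{x\in\mathfrak m(p,q,r)\mid\xi_1\xi_2=0,\ \operatorname{rk}\xi_1\le q-s,\ \operatorname{rk}\xi_2\le s\},$$
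allowing $p=0$. This is the moment image of the conormal bundle of the smooth Schubert variety
$$\{E\in\operatorname{Gr}(p+s,n)\mid\mathbb C^p\subset E\subset\mathbb C^{p+q}\},$$
or equally of its preimage in $\mathbf G/\mathbf B$. It is the product of an affine space and a variety of complexes, so it is normal [DS]. Lemma 5.2 applies. We need
$$C(0,2,3;1)^\dagger,\quad C(1,2,2;1)^\dagger$$
for $n=5$, and for $n=6$
$$C(0,2,4;1)^\dagger,\quad C(0,3,3;1),\quad C(1,2,3;1)^\dagger,\quad C(1,3,2;1)^\dagger,\quad C(1,3,2;2)^\dagger,\quad C(2,2,2;1).$$

(d) The varieties
$$\{x\in\mathfrak m(2,2,2)\mid\det\xi_1=\det\xi_2=0,\ \operatorname{rk}x\le2\},\qquad\{x\in\mathfrak m(2,1,3)\mid\operatorname{rk}x\le2\}^\dagger$$
are the matrix Schubert varieties of $e_{23}+e_{45}$ and $e_{23}+e_{34}$. They are irreducible and normal [F], of dimension 9. They contain $X_w$ for $w=[2,4,6,5,3,1]$ and $w=[2,3,6,5,4,1]$ respectively. Both words have shape $(3,1,1,1)$, so $\dim X_w=9$ and the inclusions are equalities. Both avoid $3412$ and $4231$, so 5.2 applies.

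(e)$^\dagger$ Let $X\subset\mathfrak m(1,2,1,2)$ be the scheme defined by the $2\times2$ minors of
$$\begin{pmatrix}x_{13}&x_{24}&x_{25}x_{46}-x_{26}x_{45}\\-x_{12}&x_{34}&x_{35}x_{46}-x_{36}x_{45}\end{pmatrix}.$$
It is $\mathbf B$ stable, since $\mathbf B$ acts on this matrix by row and column operations.

Where $(x_{45},x_{46})\ne0$, the matrix defines a smooth map to the space of $2\times3$ matrices. There $X$ is normal of codimension 2. The remainder of $X$ is the irreducible set
$$x_{45}=x_{46}=x_{12}x_{24}+x_{13}x_{34}=0,$$
of codimension 3. So $X$ has the expected codimension and is Cohen–Macaulay.

At a general point of that remainder, the two minors containing the middle column generate the ideal and have independent differentials. By Serre's criterion $X$ is normal. Being a cone it is irreducible, and $\dim X=11$.

For $w=[3,1,4,6,5,2]$ the first row of the matrix vanishes on $\mathfrak n\cap w\mathfrak n$. This word has shape $(3,2,1)$, so $\dim X_w=11$ and $X=X_w$. It avoids $3412$ and $4231$, so 5.2 applies.

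**5.6.** The last three varieties are quantized by simple modules. For integral $\lambda$, the associated variety of $L(\lambda)$ has dimension
$$\binom n2-\sum_i\binom{c_i}2,$$
where $c_1+\dots+c_k$ is the largest size of a union of $k$ strictly decreasing subsequences of $\lambda+\rho$ (see [BX]). If $J(L(\lambda))$ contains a prime ideal whose zero set has this dimension, then the two ideals are equal. That zero set is then an orbital variety by 2.1.

The module $U(\mathfrak l)v\subset L(\lambda)$ is simple for every standard Levi factor. We may therefore apply 3.6 and 5.3 to diagonal blocks in order to find elements of $J=J(L(\lambda))$. In particular $x_{i,i+1}\in J$ whenever the $i$-th coordinate of $\lambda+\rho$ exceeds the next by 1.

We also need the following observation.

$(*)$ *Let $R$ be a finitely generated Cohen–Macaulay domain, and let $r_1,\dots,r_k\in R$ have a common zero set of codimension at least 2. Then $R[y_1,\dots,y_k]/(\sum r_iy_i)$ is a domain.*

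Indeed this ring is Cohen–Macaulay, and its spectrum is integral away from the locus $r_1=\dots=r_k=0$, which has smaller dimension.

(f) Take $\lambda+\rho=(1,1,0,0,-1,-1)$, for which the dimension is 9. The ideal $J$ contains the ideal of $\mathfrak m(1,2,2,1)$. It contains $\det\xi_2$ by 3.6 and the entries of $x^2$ by 5.3.

The ring
$$R=\mathbb C[\xi_1,\xi_2,\xi_3]/(\xi_1\xi_2,\ \xi_2\xi_3,\ \det\xi_2)$$
is a Cohen–Macaulay domain of dimension 5 [DS]. The remaining equation is
$$x_{12}x_{26}+x_{13}x_{36}+x_{46}x_{14}+x_{56}x_{15}=0 .$$
Its coefficients in $R$ are the entries of $\xi_1$ and $\xi_3$, whose common zero set has dimension 3. By $(*)$ these equations generate a prime ideal of dimension 9.

(g) Take $\lambda+\rho=(2,1,1,0,0,-1)$, for which the dimension is 8. The ideal $J$ contains the ideal of $\mathfrak m(2,2,2)$. It contains $\det\xi_1$ and $\det\xi_2$ by 3.6. By 5.3 it contains the entries of $\xi_1\xi_2$ and the $3\times3$ minors of $x$.

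Let $z$ be the corner block of $x$. Put $\xi_1=a\,(u_2,-u_1)$ and $\xi_2=ub$, with $a,u$ columns and $b$ a row. Give $a,b,u,z$ the degrees $-1,-1,1,0$. By [DS] this identifies
$$\mathbb C[\xi_1,\xi_2,z]/(\xi_1\xi_2,\ \det\xi_1,\ \det\xi_2)$$
with the degree zero part of $\mathbb C[a,b,u,z]$, a domain of dimension 9.

The non-zero $3\times3$ minors of $x$ become $\pm u_ju_kh$, where $h=\det\begin{pmatrix}a&z\\0&b\end{pmatrix}$ is irreducible. They generate the degree zero part of the ideal $(h)$, which is a prime ideal of dimension 8.

(h) Take $\lambda+\rho=(1,1,1,0,0,0)$, for which the dimension is 12. The ideal $J$ contains $x_{34}$. By 5.3, applied to the blocks $[2,5]$ and $[1,6]$, it also contains
$$x_{23}x_{35}+x_{24}x_{45}\qquad\text{and}\qquad x_{12}r_1+x_{13}r_2+x_{14}r_3,$$
where
$$r_1=x_{23}x_{36}+x_{24}x_{46}+x_{25}x_{56},\qquad r_2=x_{35}x_{56},\qquad r_3=x_{45}x_{56}.$$
On the quadric $x_{23}x_{35}+x_{24}x_{45}=0$, the locus $r_2=r_3=0$ consists of the two irreducible divisors $x_{56}=0$ and $x_{35}=x_{45}=0$. The function $r_1$ vanishes identically on neither. By $(*)$ the three equations generate a prime ideal of dimension 12.

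**5.7.** Counting the daggered varieties twice, we have obtained the following numbers of indecomposable strongly quantizable orbital varieties.

| $n$ | (a) | (b) | (c) | (d) | (e) | (f)–(h) | total |
|---|---|---|---|---|---|---|---|
| $1,2,3$ | 1 | | | | | | 1 |
| $4$ | 1 | 2 | | | | | 3 |
| $5$ | 1 | 2 | 4 | | | | 7 |
| $6$ | 1 | 4 | 10 | 3 | 2 | 3 | 23 |

By 5.4 the list is complete. Together with 4.2 this proves the

**Theorem.** *Every orbital variety of $\mathfrak{sl}_n$ admits a strong quantization if and only if $n\le6$.*

## Appendix: Index of Notation

Each symbol is listed under the paragraph which introduces it.

- 1.2: $\mathfrak n,\ \mathfrak n^-,\ \mathfrak h,\ \mathcal O,\ X,\ I(X),\ J(V)$
- 2.1: $\mathbf G,\ \mathbf B,\ W,\ L(\lambda),\ X_w$
- 2.2: $\mathcal I,\ \mathfrak p,\ \mathfrak l,\ \mathfrak m,\ \mathbf P,\ N,\ A,\ \Lambda,\ M_{\mathcal I}(\lambda)$
- 2.3: $f,\ d,\ \gamma,\ \Lambda_X$
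- 3.1: $H^i(E),\ Y,\ D,\ \mu$
- 3.4, 3.5: $o(E),\ o(\lambda),\ \ell$
- 4.1: $x_{ij},\ e_{ij},\ \mathfrak m(c_1,\dots,c_k),\ \xi_i,\ t_n$
- 5.2, 5.5: $Z_w,\ C(p,q,r;s)$
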